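# Distribution-Free Design with Precision Criteria at Nearly the Normal-Theory Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies that aim for a 95% interval estimate of length $l$ are usually planned with the normal-theory sample size $4(1.96)^2\sigma^2/l^2$. This choice is justified by a limit theorem for one fixed distribution, and the usual interval can undercover badly at every large sample size. The best guarantee known to us that relies on the variance alone requires 92% more observations. We prove that almost all of this surcharge is unnecessary. After a closed-form randomized correction, an interval of two standard errors on either side of the estimate has 95% coverage simultaneously for all distributions that obey the variance bound. This holds once the sample size exceeds an absolute constant. At every confidence level of 95% or more, the minimax sample size for a short interval therefore lies within 4.2% of the normal-theory value. The result covers linear models of any dimension with small leverage and other uniformly asymptotically linear estimators, and it needs no Lindeberg condition. We also give a version with explicit finite-sample constants.

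**Keywords:** Confidence intervals; heavy tails; minimax estimation; sample size determination; study design

## 1 Introduction

A study designed for estimation should return an interval that is short and that contains its target. Sample size calculations usually secure the first property and rely on large-sample theory for the second. Hagar and Stevens (2023) organized such calculations around the length probability (LP) distribution, whose quantiles are the sample sizes at which an interval has length at most $l$ with a given probability. For a mean with standard deviation $\sigma$, their approximation to this distribution is centred at

$$\mu_l=4z^2\sigma^2/l^2,\qquad z=z_{1-\alpha/2}. \tag{1}$$

Their theory fixes the data generation process and lets $l\to0$.

A planner may be able to bound the variance of an outcome, but seldom knows its shape. Costs and revenues, for instance, can be dominated by a few extreme values, and a large sample does not remove this difficulty. Let each observation equal $\pm c\sigma\sqrt n$ with probability $1/(2c^2n)$ each, and $0$ otherwise. The variance is $\sigma^2$. Yet as $n\to\infty$ and then $c\downarrow2$, the coverage of $\bar X\pm2\sigma/\sqrt n$ tends to $0.79$. It is thus natural to ask how many observations are needed when only the variance bound is trusted.

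The closest earlier result is due to Catoni (2012), whose M-estimator attains length $l$ and coverage $1-\alpha$ with $2\log(2/\alpha)(4\sigma^2/l^2+1)$ observations. At the 95% level, this replaces the factor $z^2=3.84$ in (1) by $7.38$. Later work removed the need to know $\sigma$ for point estimation as $\alpha\to0$ (Devroye et al., 2016; Lee and Valiant, 2021) and found the optimal exponential rate at a fixed margin (van Parys and Zwart, 2026). Those results concern the exponent of the error probability. They leave open the factor in front of it, which accounts for nearly half of Catoni's sample size at the 95% level. Other recent intervals are valid in finite samples and approach the normal-theory length under each fixed distribution (Ming et al., 2026; Ramdas and Martinez-Taboada, 2026). That limit is pointwise, so it does not supply one sample size for the whole class.

In this paper, we reduce the factor $7.38$ to $4$. No procedure can go below $3.84$. More generally, for every $h\ge2$ we construct an estimator whose worst-case probability of missing by $h$ standard errors is asymptotically at most $1.1$ times the normal probability. The same construction applies to treatment contrasts and regression coefficients.

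Several ingredients are borrowed. Our influence function belongs to Catoni's family. The recovery of a factor lost by Chernoff's method goes back to Cramér and was developed for bounded summands by Talagrand (1995). Ramdas and Manole (2023) use external randomization to sharpen tail bounds. Our reduction to a single jump size adapts the convexity argument of Esseen (1966) for concentration functions. The new step is to combine these tools so that they lose almost nothing at the normal distribution, and to show that no other distribution is worse for the resulting bound.

Section 2 introduces the notation and the estimator. Section 3 states the main theorem and its consequences for design. Section 4 develops a Poisson proxy for the estimation error, which Section 5 turns into a finite-sample procedure. Section 6 gives examples, and Section 7 discusses what remains open. Proofs are in the Appendix.

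## 2 Preliminaries

The data consist of $n$ independent sampling units, and $\theta$ is a scalar target. We write CI for an interval estimate, which may use randomness independent of the data. We write $\Phi$ for the standard normal distribution function.

Let $\tilde\theta$ be an initial estimator. Let $\varphi_1,\dots,\varphi_n$ be independent, mean-zero variables that represent the contributions of the units to its error. For a known $s>0$ and some $\kappa>0$, we assume

$$\sum_i\operatorname{Var}(\varphi_i)\le s^2,\qquad \max_i\operatorname{Var}(\varphi_i)\le\kappa s^2. \tag{2}$$

The $\varphi_i$ are not observed, but estimates $\hat\varphi_i$ are computed from the data. The quality of the linear approximation is measured by

$$R=\frac1s\Big|\tilde\theta-\theta-\sum_i\varphi_i\Big|+\frac1s\Big\{\sum_i(\hat\varphi_i-\varphi_i)^2\Big\}^{1/2}.$$

Throughout, $\rho^2=0.049$. Algorithm 1 corrects $\tilde\theta$ in one step.

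**Algorithm 1** (Corrected interval, with inputs $a\ge\sqrt6$ and $h>0$)

1. Compute $\hat w_i=a\hat\varphi_i/s$ for $i=1,\dots,n$.
2. Draw $\xi\sim\mathcal N(0,\rho^2)$ independently of the data.
3. Set $\hat\theta=\tilde\theta+(s/a)\{\sum_i(\operatorname{arsinh}\hat w_i-\hat w_i)+\xi\}$.
4. Return $[\hat\theta-hs,\ \hat\theta+hs]$.

The inverse hyperbolic sine limits the effect of extreme units. The added noise has a standard deviation of at most $0.091s$ and smooths the law of the estimator when the data are discrete.

Our leading application is the linear model $Y=X\beta+e$. Here $X$ is a fixed matrix of full column rank, and the errors are independent with mean zero and variances at most $\sigma^2$. Unequal known variance bounds reduce to this case by rescaling. For $\theta=c^\top\beta$ with $c\neq0$, put $b=X(X^\top X)^{-1}c$, and let $\hat e_i$ be the least squares residuals. We take

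$$\tilde\theta=b^\top Y,\qquad s=\sigma\|b\|,\qquad\varphi_i=b_ie_i,\qquad\hat\varphi_i=b_i\hat e_i. \tag{3}$$

The leverages are the diagonal entries of $H=X(X^\top X)^{-1}X^\top$. For a mean, every leverage is $1/n$, and Algorithm 1 with $a=\sqrt6$ gives

$$\hat\theta=\bar X+\frac{\sigma}{\sqrt{6n}}\Big\{\sum_{i=1}^n\operatorname{arsinh}\frac{\sqrt6\,(X_i-\bar X)}{\sigma\sqrt n}+\xi\Big\}.$$

Finally, let $\mathcal G_\sigma$ be the class of distributions with variance at most $\sigma^2$. The *minimax sample size* $n^*(l,\alpha)$ is the smallest $n$ for which some CI of length at most $l$ covers the mean with probability at least $1-\alpha$ under every $G\in\mathcal G_\sigma$. Some restriction of this kind is needed for a useful CI to exist (Bahadur and Savage, 1956).

## 3 Near-Optimality of the Normal-Theory Sample Size

Our bounds are expressed through

$$\bar\alpha(a,h)=\frac{2}{a\sqrt{2\pi}}\exp\Big(\frac{\rho^2}{2}+\frac{a^2}{2}-ah\Big). \tag{4}$$

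**Theorem 1.** *Let $a\ge\sqrt6$ and $h>0$. There is a constant $C$, depending only on $a$ and $h$, such that whenever (2) holds,*

$$\Pr(|\hat\theta-\theta|>hs)\le\bar\alpha(a,h)+C\big[\kappa+\{E\min(1,R^2)\}^{1/2}\big].$$

We prove Theorem 1 in Appendix A.3. The remainder is small when no unit has a large share of the variance and the linear approximation is accurate. The sum $\sum_i\varphi_i$ itself may be far from normal, as in the example of Section 1. Corollary 1 compares (4) with the normal tail.

**Corollary 1.** *For $h\ge2$, write $\bar\alpha(h)=\bar\alpha(\sqrt{h^2+2},h)$. Then:*

*(a) $\bar\alpha(2)<0.04998$.*

*(b) $\bar\alpha(h)\le1.1\times2\Phi(-h)$ for all $h\ge2$.*

*(c) If $\alpha\le0.05$ and $h^2=z^2+0.16$, then $\bar\alpha(h)<\alpha$.*

By comparison, the sub-Gaussian bound $2e^{-h^2/2}$ exceeds $2\Phi(-h)$ by a factor of $5.9$ at $h=2$, and this factor grows without bound in $h$. The inequalities in (a) and (c) are strict, so they absorb the remainder in Theorem 1. This gives the following result for design.

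**Corollary 2.** *Let $\alpha\le0.05$, $h^2=z^2+0.16$ and $a^2=h^2+2$. For $\alpha=0.05$, one may instead take $h=2$ and $a^2=6$. There is $\kappa_0>0$, depending only on $\alpha$ and this choice, with the following properties.*

*(a) In every linear model whose leverages are at most $\kappa_0$, the CI from Algorithm 1 and (3) has coverage at least $1-\alpha$ for all $\beta$ and all admissible error distributions. No CI whose length is bounded by a constant less than $2zs$ has this property.*

*(b) For all $l>0$ and $\sigma>0$,*

$$\mu_l\le n^*(l,\alpha)\le\big\lceil\max\{1/\kappa_0,\ (h/z)^2\mu_l\}\big\rceil,\qquad\text{where }(h/z)^2<1.042.$$

In particular, $\lceil16\sigma^2/l^2\rceil$ observations suffice at the 95% level whenever this number exceeds an absolute constant. The length of our CI is not random, so its LP distribution is a point mass. The recommendation therefore holds under both the conditional and predictive approaches, provided that the variance bound holds.

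Corollary 2 also applies to Bayesian design. Take any prior on $\mathcal G_\sigma$, parametric or not, and average the coverage guarantee over it. At the sample size in (b), the most probable posterior interval of length $l$ then has expected posterior probability at least $1-\alpha$. Thus (b) bounds the sample size under the average coverage criterion (Joseph and Bélisle, 1997) for all such priors at once, with no appeal to a Bernstein–von Mises theorem.

## 4 A Proxy to the Sampling Distribution of the Estimation Error

Up to the remainder $R$, the scaled error $a(\hat\theta-\theta)/s$ equals $\sum_i\operatorname{arsinh}w_i+\xi$, where $w_i=a\varphi_i/s$. Without a Lindeberg condition, a normal proxy for this sum is not available. We use a compound Poisson proxy, for which (4) holds with no remainder.

**Theorem 2.** *Let $a\ge\sqrt6$ and $h>0$. Let $M$ be Poisson with mean $\bar n$, and let $w_1,w_2,\dots$ be identically distributed with mean zero and $\bar nEw_1^2\le a^2$. If these variables and $\xi\sim\mathcal N(0,\rho^2)$ are independent, then*

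$$\Pr\Big(\Big|\sum_{i=1}^M\operatorname{arsinh}w_i+\xi\Big|>ah\Big)\le\bar\alpha(a,h).$$

The proof in Appendices A.1 and A.2 has three steps.

1. We invert the Laplace transform along the line $1+it$ and take absolute values. Chernoff's method uses only the point $t=0$. The decay in $t$ supplies the extra factor $1/(a\sqrt{2\pi})$ in (4).
2. The resulting bound is convex in the jump measure, so it suffices to consider jumps of a single size.
3. We add the bounds for the two tails, which cancels the first-order effect of skewness. The gain from shrinking the jumps then exceeds the loss from their discreteness at every jump size.

## 5 Sample Size Determination with Finite-Sample Guarantees

Theorem 2 applies directly when the number of units is Poisson, as in a study that enrols arrivals over a fixed period. Algorithm 2 uses it to estimate the mean $\theta$ of $G\in\mathcal G_\sigma$.

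**Algorithm 2** (Finite-sample interval, with inputs $a\ge\sqrt6$, $h>0$ and $\bar n>0$)

1. Draw $M\sim\text{Poisson}(\bar n)$ and $\xi\sim\mathcal N(0,\rho^2)$ independently, and observe $X_1,\dots,X_M$.
2. With $\lambda=a/(\sigma\sqrt{\bar n})$, define $U(x)=\sum_{i\le M}\operatorname{arsinh}\{\lambda(X_i-x)\}+\xi$.
3. Return $I=\{x:|U(x)|\le ah\}$, which is an interval because $U$ is monotone.

**Corollary 3.** *For every $\bar n>0$ and $G\in\mathcal G_\sigma$, we have $\Pr(\theta\in I)\ge1-\bar\alpha(a,h)$. Now let $l\le\sigma$, $\gamma\in(0,1)$, $n_1=4h^2\sigma^2/l^2$ and*

$$\bar n=\Big(\sqrt{n_1}+\sqrt{2\log(1/\gamma)}+2a^2/\sqrt{n_1}\Big)^2.$$

*Then $I$ contains $\theta$ and has length at most $l$ with probability at least $1-\bar\alpha(a,h)-\gamma$.*

With a fixed sample of size $n$, we run Algorithm 2 on the first $M$ units. We report $I$ if $M\le n$ and $I$ has length at most $l$, and we report a single arbitrary point otherwise. This CI always satisfies the length criterion. Its non-coverage is at most

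$$\bar\alpha(a,h)+\gamma+\Pr(M>n). \tag{5}$$

## 6 Illustrative Examples

All values in this section are computed from the formulas above.

### 6.1 Conventional Confidence Levels

Table 1 lists the half-widths in standard errors and, as $l\to0$, the sample sizes relative to (1). The first row uses $a=\sqrt6$, for which $\bar\alpha(\sqrt6,1.72)<0.0993$.

| Level | $z$ | $h$ | Catoni's half-width | Our $n/\mu_l$ | Catoni's $n/\mu_l$ |
|---|---|---|---|---|---|
| 90% | 1.645 | 1.720 | 2.448 | 1.09 | 2.21 |
| 95% | 1.960 | 2.000 | 2.716 | 1.04 | 1.92 |
| 99% | 2.576 | 2.607 | 3.255 | 1.02 | 1.60 |
| 99.9% | 3.291 | 3.315 | 3.899 | 1.01 | 1.40 |

*Table 1: Guarantees over all distributions that obey the variance bound.*

### 6.2 Comparison of Two Interventions

Hagar and Stevens (2023) design a trial to estimate incremental net benefit, an outcome with highly skewed costs. Suppose that each arm has $n/2$ participants and that individual net benefit has variance at most $\sigma^2$. Then $s=2\sigma/\sqrt n$, and all leverages equal $2/n$. For small $l$, a 95% CI requires at least $61.4\,\sigma^2/l^2$ participants under this allocation, and $64\,\sigma^2/l^2$ suffice. No model for the costs, or for their dependence on effectiveness, is needed.

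### 6.3 A Design with Explicit Constants

Consider a 95% CI for a mean with $l=0.04\sigma$. Formula (1) gives $n=9604$, and Catoni's guarantee gives $n=18452$. In Corollary 3, take $a=\sqrt6$, $h=2.02$ and $\gamma=0.0012$. Then $\bar\alpha<0.0476$ and $\bar n<10981$. The bound $\Pr(M\ge\bar n+x)\le\exp\{-x^2/(2\bar n+2x/3)\}$ gives $\Pr(M>11367)<0.0012$. By (5), $n=11367$ guarantees both length and coverage throughout $\mathcal G_\sigma$. This is 38% fewer observations than Catoni's design.

## 7 Discussion

We have shown that the normal-theory sample size is nearly sufficient under a variance bound alone. The larger sample sizes demanded by earlier guarantees are not intrinsic to heavy-tailed data. A small correction to the estimator recovers almost all of the normal-theory precision.

Our result does not identify the exact minimax constant. At the 95% level, we locate the optimal half-width between $1.96$ and $2$ standard errors, and we leave open whether $1.96$ is attainable. We have not optimized the threshold $\kappa_0$, and the value implied by our proof is very small, so Corollary 3 should be used when a numerical guarantee is required. The procedures are randomized, and they control the sum of the two tail errors rather than each separately. For nonlinear estimators, the size of $R$ must be checked in the model at hand.

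## Appendix: Proofs

Write $N=a^2\ge6$, $\zeta=1+it$, $F(w)=\exp(\zeta\operatorname{arsinh}w)$ and

$$K(t)=e^{-\rho^2t^2/2}(1+t^2)^{-1/2}.$$

Integrals in $t$ are over $\mathbb R$ unless stated otherwise. The functions $I_0$ and $K_0$ are the modified Bessel functions.

### A.1 Two Lemmas

For $v>0$ and $A>0$, define

$$J(A,v)=\frac1{2\pi}\int e^{-A(1-\cos tv)}K(t)\,dt.$$

**Lemma 1.** *Let $v>0$, $\tau=\tanh(v/2)$ and $A_\pm=Ne^{\pm v}/\sinh^2v$. Then*

$$Q:=\sqrt{2\pi N}\,e^{-N\tau^2/2}\,\frac{J(A_+,v)+J(A_-,v)}2\le1.$$

*Proof.* **Large jumps.** Substituting $t=\sinh x$ and using the power series for $K_0$ gives

$$\int K(t)\,dt=e^{\rho^2/4}K_0(\rho^2/4)<4.575.$$

The function $\sqrt Ne^{-N/4}$ decreases for $N\ge2$. Hence

$$\sqrt{2\pi N}\,e^{-N/4}\,\frac1{2\pi}\int K(t)\,dt\le4.575\sqrt{3/\pi}\,e^{-3/2}<0.998. \tag{6}$$

Since $J(A,v)\le(2\pi)^{-1}\int K$, this proves the lemma when $\tau^2\ge1/2$. It remains to treat $\tau^2\le1/2$, that is, $v\le v_*=2\operatorname{artanh}(2^{-1/2})<1.77$.

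**Periodization.** The identity

$$(1+t^2)^{-1/2}=\pi^{-1/2}\int_0^\infty x^{-1/2}e^{-x(1+t^2)}\,dx$$

shows that $K$ is a positive mixture of centred Gaussian functions. By Poisson summation, $\sum_{j\in\mathbb Z}K(t+2\pi j/v)$ has nonnegative Fourier coefficients, so it is largest at $t=0$. Its value there is at most $1+P(v)$, where

$$P(v)=\frac v\pi\sum_{j\ge1}\frac1j\exp(-2\pi^2\rho^2j^2/v^2).$$

Fold the integral defining $J$ onto one period of $\cos tv$. With $B(A)=\sqrt{2\pi A}\,e^{-A}I_0(A)$, this gives

$$J(A,v)\le\{1+P(v)\}\frac{e^{-A}I_0(A)}v=\{1+P(v)\}\frac{B(A)}{v\sqrt{2\pi A}}.$$

Therefore

$$Q\le\{1+P(v)\}\,\frac{\sinh v}v\,e^{-3\tau^2}\,\frac{e^{-v/2}B(A_+)+e^{v/2}B(A_-)}2. \tag{7}$$

**Bounds for $B$.** Baillon et al. (2016, Theorem 1 and Remark 1) give $\max_{x\ge0}\sqrt xe^{-x}I_0(x)=0.46882\ldots$, so $B\le1.176$.

We also need a bound for large $A$. We have

$$e^{-A}I_0(A)=\frac2\pi\int_0^1e^{-2Ay^2}\,d(\arcsin y).$$

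The power series of $\arcsin$ has nonnegative coefficients, so $\arcsin\min(y,1)\le y+(\pi/2-1)y^3$ for all $y\ge0$. Because $e^{-2Ay^2}$ decreases, integration by parts yields

$$e^{-A}I_0(A)\le\frac2\pi\int_0^\infty e^{-2Ay^2}\{1+3(\pi/2-1)y^2\}\,dy.$$

Evaluating the integral gives $B(A)\le1+0.43/A$.

Now put

$$g(v)=\log\frac{\sinh v}v+\log\cosh\frac v2-3\tanh^2\frac v2.$$

Insert the two bounds for $B$ into (7), and use $\cosh(3v/2)=(2\cosh v-1)\cosh(v/2)$. We obtain

$$\log Q\le g(v)+\log\{1+P(v)\}+\log\min\Big\{1.176,\ 1+\frac{0.43}6(2\cosh v-1)\sinh^2v\Big\}. \tag{8}$$

**The range $0<v\le1$.** We use $\log(\sinh v/v)\le v^2/6$, $\log\cosh(v/2)\le v^2/8$ and $\tanh(v/2)\ge v\tanh(1/2)$. These give $g(v)\le-0.348v^2$.

Each term of $P(v)/v^2$ increases on $(0,1]$, because $4\pi^2\rho^2>1$. Hence $P(v)\le P(1)v^2\le0.125v^2$.

The last term in (8) is at most $(0.43/6)(2\cosh1-1)\sinh^2(1)\,v^2\le0.207v^2$. The three bounds have a negative sum.

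**The range $1\le v\le v_*$.** Since $\coth v-\tau=1/\sinh v\le1/v$,

$$g'(v)=\coth v-\frac1v+\frac\tau2-3\tau(1-\tau^2)\le3\tau\Big(\tau^2-\frac12\Big)\le0.$$

The function $P$ increases, and $\log1.176<0.163$. On any subinterval, (8) is therefore bounded by evaluating $g$ at the left endpoint and $P$ at the right endpoint. The following entries are rounded upward, with $1.77$ used in place of $v_*$.

| Subinterval | $g$ at left endpoint | $\log(1+P)$ at right endpoint | Sum, with $0.163$ added |
|---|---|---|---|
| $[1,\ 1.15]$ | $-0.359$ | $0.171$ | $-0.025$ |
| $[1.15,\ 1.35]$ | $-0.439$ | $0.247$ | $-0.029$ |
| $[1.35,\ 1.55]$ | $-0.538$ | $0.325$ | $-0.050$ |
| $[1.55,\ v_*]$ | $-0.619$ | $0.412$ | $-0.044$ |

Every sum is negative, which completes the proof. ∎

**Lemma 2.** *Let $\nu$ be a measure on $\mathbb R$ with $\int w^2\,d\nu\le N$, and set*

$$\Psi_\pm(t)=\int\{\operatorname{Re}F(\pm w)-1\mp w\}\,\nu(dw).$$

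*Then*

$$\frac1{2\pi}\int\big(e^{\Psi_+(t)}+e^{\Psi_-(t)}\big)K(t)\,dt\le\frac{2e^{N/2}}{\sqrt{2\pi N}}.$$

*Proof.* The integrand of $\Psi_\pm$ vanishes at $w=0$. For $w=\sinh v\ne0$,

$$\frac{\operatorname{Re}F(w)-1-w}{w^2}=\frac{1-\tanh^2(v/2)}2-\frac{e^v(1-\cos tv)}{\sinh^2v}=:\chi_t(v).$$

Let $\Pi$ be the image of $w^2\nu(dw)/N$ under $\operatorname{arsinh}$. It has mass at most one, and $\Psi_\pm(t)=N\int\chi_t(\pm v)\,\Pi(dv)$. Assign the exponent $0$ to the missing mass. Jensen's inequality then gives

$$e^{\Psi_+(t)}+e^{\Psi_-(t)}\le\int\big(e^{N\chi_t(v)}+e^{N\chi_t(-v)}\big)\,\Pi(dv)+2\{1-\Pi(\mathbb R)\}.$$

Integrate against $K(t)/(2\pi)$. For each $v\neq0$, the integrand contributes

$$e^{N(1-\tau^2)/2}\{J(A_+,|v|)+J(A_-,|v|)\},$$

with $\tau$ and $A_\pm$ evaluated at $|v|$. By Lemma 1, this is at most $2e^{N/2}/\sqrt{2\pi N}$. By (6), each unit of missing mass satisfies the same bound. ∎

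### A.2 Proof of Theorem 2

The two-sided Laplace transform of $y\mapsto\Phi(y/\rho)$ at $\zeta$ is $e^{\rho^2\zeta^2/2}/\zeta$. Let $S$ be independent of $\xi$ with $Ee^S<\infty$. Inversion and Fubini's theorem give

$$\Pr(S+\xi>ah)=\frac1{2\pi}\int Ee^{\zeta(S-ah)}\,\frac{e^{\rho^2\zeta^2/2}}\zeta\,dt\le\frac{e^{\rho^2/2-ah}}{2\pi}\int|Ee^{\zeta S}|\,K(t)\,dt. \tag{9}$$

Take $S=\sum_{i\le M}\operatorname{arsinh}w_i$, and let $\nu$ be $\bar n$ times the law of $w_1$. Since $Ew_1=0$, we have $|Ee^{\pm\zeta S}|=e^{\Psi_\pm(t)}$. Apply (9) to $S$ and to $-S$, add the two bounds, and use Lemma 2. ∎

### A.3 Proof of Theorem 1

**Step 1: the linear term.** Let $w_i=a\varphi_i/s$, $\delta_i=Ew_i^2$ and $S=\sum_i\operatorname{arsinh}w_i$. By (2), $\sum_i\delta_i\le N$ and $\sum_i\delta_i^2\le N^2\kappa$. Let $\nu$ be the sum of the laws of the $w_i$, and put $m_i=EF(w_i)$.

We have $F(0)=1$, $F'(0)=\zeta$ and $|F(w)|\le2\sqrt{1+w^2}$. Also,

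$$F''(w)=F(w)\Big\{\frac{\zeta^2}{1+w^2}-\frac{\zeta w}{(1+w^2)^{3/2}}\Big\},$$

so $|F''|\le4|\zeta|^2$. Since $Ew_i=0$, it follows that $|m_i-1|\le2|\zeta|^2\delta_i$.

For any complex $m$,

$$|m|\le e^{(|m|^2-1)/2}=\exp\{\operatorname{Re}(m-1)+|m-1|^2/2\}.$$

Taking the product over $i$ gives

$$|Ee^{\zeta S}|\le e^{\Psi_+(t)+y},\qquad y=2|\zeta|^4N^2\kappa.$$

In addition, $|Ee^{\zeta S}|\le\prod_iE\sqrt{1+w_i^2}\le e^{N/2}$. Combining these two bounds,

$$|Ee^{\zeta S}|-e^{\Psi_+(t)}\le|Ee^{\zeta S}|(1-e^{-y})\le e^{N/2}y.$$

The same argument applies to $-S$ with $\Psi_-$. Because $\int|\zeta|^4K(t)\,dt<\infty$, (9) and Lemma 2 give

$$\Pr(|S+\xi|>ah)\le\bar\alpha(a,h)+C_1\kappa, \tag{10}$$

where $C_1$ depends only on $a$ and $h$.

**Step 2: the remainder.** Let $r(w)=\operatorname{arsinh}w-w$, and note that $|r'(w)|\le|w|$. By Algorithm 1, $a(\hat\theta-\theta)/s=S+\xi+D$, where

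$$D=\frac as\Big(\tilde\theta-\theta-\sum_i\varphi_i\Big)+\sum_i\{r(\hat w_i)-r(w_i)\}.$$

We have $|r(\hat w_i)-r(w_i)|\le|\hat w_i-w_i|(|w_i|+|\hat w_i-w_i|)$. The Cauchy–Schwarz inequality then gives

$$|D|\le aR(1+\|w\|+aR),$$

where $\|w\|$ is the Euclidean norm of $(w_i)$.

The function $y\mapsto\Pr(|y+\xi|>ah)$ takes values in $[0,1]$ and has Lipschitz constant at most $1/(\rho\sqrt{2\pi})<2$. Since $\xi$ is independent of $(S,D)$, the presence of $D$ increases the probability in (10) by at most

$$E\min(1,2|D|)\le2aE\{\min(1,R)(1+a+\|w\|)\}\le2a(1+2a)\{E\min(1,R^2)\}^{1/2}.$$

The last step uses $E\|w\|^2\le a^2$. ∎

### A.4 Proofs of the Corollaries

**Corollary 1.** For (a), direct evaluation gives $\bar\alpha(2)=0.049979\ldots$.

For (b) and (c), we compare logarithmic derivatives. With $a^2=h^2+2$, we have $ah\le h^2+1$ and hence $(a-h)^2=4/(a+h)^2\ge1/(h^2+1)$. Therefore

$$-\frac d{dh}\log\bar\alpha(h)=h+\frac h{a^2}+\frac{(a-h)^2}a\ge h\Big\{1+\frac1{h^2+2}+\frac1{(h^2+1)^2}\Big\}. \tag{11}$$

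The fourth convergent of Laplace's continued fraction for Mills' ratio gives, for $x>0$,

$$\Phi(-x)/\Phi'(x)\ge(x^3+5x)/(x^4+6x^2+3).$$

With $y=x^2$, this reads

$$-\frac d{dx}\log\Phi(-x)\le x\Big\{1+\frac{y+3}{y(y+5)}\Big\}. \tag{12}$$

Let $h^2=x^2+d$, where $d\in\{0,\,0.16\}$. Since $dh/dx=x/h$, (11) and (12) show that $\bar\alpha(h)/\Phi(-x)$ decreases in $x$ wherever $h\ge2$ and

$$\frac{y+3}{y(y+5)}\le\frac1{y+d+2}+\frac1{(y+d+1)^2}.$$

For $d=0$, this condition is $y^3+y^2-2y-6\ge0$. For $d=0.16$, it is implied by $0.84y^3+0.3y^2-4.45y-8.72\ge0$. Both hold for $y\ge3$.

Part (b) now follows from $\bar\alpha(2)/\{2\Phi(-2)\}<1.099$. For (c), take $x=z$. At $\alpha=0.05$ we have $h>2$, so $\bar\alpha(h)<\bar\alpha(2)<0.05$. Monotonicity of the ratio extends the inequality to smaller $\alpha$. ∎

**Corollary 2.** Let $\kappa=\max_iH_{ii}$. The matrix $H$ is an orthogonal projection with $Hb=b$, so $b_i^2\le H_{ii}\|b\|^2$. Hence (2) holds.

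Next, $\tilde\theta-\theta=\sum_i\varphi_i$ and $\hat\varphi_i-\varphi_i=-b_i(He)_i$. Since $E(He)_i^2\le\sigma^2H_{ii}$, we get $ER^2\le\kappa$. By Theorem 1, the non-coverage is at most $\bar\alpha(h)+C(\kappa+\sqrt\kappa)$. By Corollary 1, this is below $\alpha$ once $\kappa\le\kappa_0$ for a suitable $\kappa_0>0$.

The lower bound is the classical one for normal data. Take $\mathcal N(0,\sigma^2)$ errors, and restrict $\beta$ to multiples of $(X^\top X)^{-1}c$. Then $\tilde\theta\sim\mathcal N(\theta,s^2)$ is sufficient. Under a $\mathcal N(0,\omega^2)$ prior for $\theta$, the posterior is normal with variance $s_\omega^2=(s^{-2}+\omega^{-2})^{-1}$. Given the data and any independent randomization, an interval of length at most $l$ misses $\theta$ with posterior probability at least $2\Phi\{-l/(2s_\omega)\}$. Averaging and letting $\omega\to\infty$ gives $\alpha\ge2\Phi\{-l/(2s)\}$, so $l\ge2zs$.

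Part (b) is the case $s=\sigma/\sqrt n$ and $\kappa=1/n$, together with $1+0.16/z_{0.975}^2<1.042$. ∎

**Corollary 3.** Put $w_i=\lambda(X_i-\theta)$. The coverage claim is Theorem 2 applied to $U(\theta)$.

On $[\theta-l,\theta+l]$, we have $-U'\ge\lambda V$, where

$$V=\sum_{i\le M}\{1+(|w_i|+\lambda l)^2\}^{-1/2}.$$

Suppose that $\theta\in I$ and $\lambda Vl>2ah$. Then $I$ has length at most $l$. Otherwise it would contain an interval of length $l$ that includes $\theta$, and $U$ would change by more than $2ah$ across that interval.

The summands of $V$ lie in $[0,1]$. Thus $Ee^{-u(V-EV)}\le e^{\bar nu^2/2}$ for $u\ge0$, which gives

$$\Pr\big(V\le EV-\sqrt{2\bar n\log(1/\gamma)}\big)\le\gamma.$$

Since $(1+x)^{-1/2}\ge1-x/2$ and $l\le\sigma$,

$$EV\ge\bar n-\bar n\lambda^2(\sigma+l)^2/2\ge\bar n-2a^2.$$

By the choice of $\bar n$, and because $\bar n\ge n_1$,

$$\bar n-2a^2-\sqrt{2\bar n\log(1/\gamma)}\ge\sqrt{\bar nn_1}=2ah/(\lambda l).$$

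Hence $\lambda Vl>2ah$ with probability at least $1-\gamma$. A union bound completes the proof. ∎

## References

Bahadur, R. R. and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Annals of Mathematical Statistics* 27.

Baillon, J.-B., R. Cominetti, and J. Vaisman (2016). A sharp uniform bound for the distribution of sums of Bernoulli trials. *Combinatorics, Probability and Computing* 25. arXiv:0806.2350.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: A deviation study. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 48.

Devroye, L., M. Lerasle, G. Lugosi, and R. I. Oliveira (2016). Sub-Gaussian mean estimators. *Annals of Statistics* 44.

Esseen, C.-G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 5.

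Hagar, L. and N. T. Stevens (2023). An economical approach to design with precision criteria. arXiv:2306.09476.

Joseph, L. and P. Bélisle (1997). Bayesian sample size determination for normal means and differences between normal means. *The Statistician* 46.

Lee, J. C. H. and P. Valiant (2021). Optimal sub-Gaussian mean estimation in $\mathbb R$. *IEEE Symposium on Foundations of Computer Science*. arXiv:2011.08384.

Ming, J., A. Ramdas, Y. Shen, R. Wang, and I. Waudby-Smith (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Ramdas, A. and T. Manole (2023). Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.

Ramdas, A. and D. Martinez-Taboada (2026). Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058.

Talagrand, M. (1995). The missing factor in Hoeffding's inequalities. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 31.

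van Parys, B. P. G. and B. Zwart (2026). Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.
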